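\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\Zh}{\widehat{\mathbb Z}}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\fw}{\mathfrak w}
\newcommand{\wt}{\widetilde}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
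\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\kms}{$\mathrm{KMS}_\beta$}
\newcommand{\toep}{\mathcal T(\N^\times\!\ltimes\Z)}

\title{Supercritical phase transition on mixed Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KMS states; mixed Shimura varieties; Hecke operators; unipotent flows}

\begin{document}

\begin{abstract}
We determine the high-temperature equilibrium of the Bost--Connes--Marcolli system of a semidirect product $W\rtimes G$, where $G$ is $\GL_n$ or a group of symplectic similitudes and $W$ is any unipotent group on which $G$ acts polynomially with positive weights. Throughout the critical interval the \kms{} states form a Bauer simplex. Its extreme points correspond to the special subvarieties that dominate the pure quotient, and each generates the injective factor of type $\mathrm{III}_1$. The phase transition found by Laca and Schulz on the Toeplitz algebra of $\N^\times\!\ltimes\Z$ is the case $\Ga\rtimes\Gm$. The proof rests on a rigidity theorem for measures that are asymptotically stationary under Hecke operators.
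\end{abstract}

\maketitle

\section{Introduction}

Bost and Connes \cite{BC} attached to the group $\GL_1$ a C*-dynamical system whose low-temperature equilibrium reflects the class field theory of $\Q$. Connes and Marcolli \cite{CM} did the same for $\GL_2$, and Ha and Paugam \cite{HP} extended the construction to Shimura varieties. At low temperature the extremal KMS states of the basic examples are the points of the Shimura variety. The harder part of the classification is the critical interval, where the partition function diverges. There the \kms{} state is known to be unique for $\GL_1$ \cite{BC,N1}, $\GL_2$ \cite{LLN}, $\GL_n$ \cite{Shen} and $\GSp_4$ \cite{Ab1}, and its type has been computed in \cite{BC,N2,Ab2}.

A system that behaves differently was recently analysed by Laca and Schulz \cite{LS}, following an observation of an Huef, Laca and Raeburn \cite{aHLR}. For $0<\beta\le1$ the Toeplitz algebra $\toep$ has one extremal \kms{} state for each order of a root of unity, and one more that comes from Lebesgue measure on the circle. Our starting point is that this list is familiar in another context. The multiplicative group is the simplest \emph{mixed} Shimura variety in the sense of Pink \cite{Pink}. Its group is $\Ga\rtimes\Gm$, and its special subvarieties are the roots of unity and the whole variety. We show that $\toep$ is the Bost--Connes--Marcolli system of this datum at level one, and that special subvarieties classify the supercritical phases in much greater generality.

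Let $G\subset\GL_n$ be a reductive $\Q$-group acting on a unipotent $\Q$-group $W$. We assume that $(G,W)$ is admissible with exponent $d$, see Definition~\ref{def:adm}. The main examples are $G=\GL_n$, with $d=n-1$, and $G=\GSp_{2g}$, with $d=g(g+1)/2$, together with its Hilbert--Siegel variants. The only condition on $W$ is that $G$ act on its Lie algebra by polynomials without constant term. In particular $W$ may have any nilpotency class. Put $P=W\rtimes G$, let $Z\subset G(\R)$ be the group of positive scalars, and let
\[
\Sh=P(\Q)\backslash P(\A)/Z .
\]
Each $G$-stable $\Q$-subgroup $V\subset W$ gives in the same way a subspace $\Sh_V\subset\Sh$, with an invariant probability measure $m_V$. We call the translates $\Sh_Vu$, $u\in W(\Af)$, the \emph{special subspaces}. They are parametrized by
\[
\Sigma=\bigsqcup_V\ V(\Af)\backslash W(\Af).
\]
When $P$ comes from a mixed Shimura datum, $\Sh$ is a bundle with compact fibre over the mixed Shimura variety at infinite level, in which each toric fibre $\mathbb C^\times$ has been replaced by its unit circle, cf.\ \cite{Chen}. The special subspaces then correspond to the special subvarieties that dominate the pure quotient. This covers the fibre powers of the universal abelian variety and the Poincar\'e torsors over them.

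Section~\ref{sec:system} defines a groupoid C*-algebra $\cA=C_r^*(\cG)$ with a dynamics $\sigma$. Elements of $C_c(\cG)$ are functions $f(b,x,r)$ of $b\in G(\Af)$, $x\in\Sh$ and an integral adelic matrix $r$. For $\beta>d$ these matrices carry a natural product measure $\tau_\beta$.

\begin{theorem}\label{thm:main}
Let $(G,W)$ be admissible with exponent $d$, and suppose $\beta\in(d,d+1]$. Then
\begin{enumerate}
\item[(a)] for each $s=V(\Af)u\in\Sigma$ there is an extremal \kms{} state of $(\cA,\sigma)$ given by
\[
\psi_{\beta,s}(f)=\iint f(1,\,x\,r(u),\,r)\,dm_V(x)\,d\tau_\beta(r);
\]
\item[(b)] the \kms{} states form a Bauer simplex, and $s\mapsto\psi_{\beta,s}$ is a bijection of $\Sigma$ onto its extreme boundary; the resulting compact topology on $\Sigma$ does not depend on $\beta$;
\item[(c)] every $\psi_{\beta,s}$ generates the injective factor of type $\mathrm{III}_1$.
\end{enumerate}
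For $\beta>d+1$ the \kms{} states correspond to the probability measures on $\Sh$, and the extremal ones have type $\mathrm I_\infty$. For all but finitely many $\beta\le d$ there are no \kms{} states.
\end{theorem}

If $W$ is trivial, then $\Sigma$ is a point and we get a uniqueness statement of the kind recalled above. For $\Ga\rtimes\Gm$ we recover \cite[Theorem 1.1]{LS} for $\beta>0$, and find that the state of Lebesgue measure has type $\mathrm{III}_1$ as well. For the universal elliptic curve at level one, the supercritical phases are indexed by the modular curves $Y_1(n)$ and the whole family. In general, only part of the symmetry is restored at the critical temperature: the symmetry group $W(\Af)\rtimes G(\Zh)$ acts freely on the extremal states for $\beta>d+1$, and with one orbit for each $V$ in the critical interval. We do not treat the finitely many exceptional values $\beta\le d$, nor groups $G$ whose centre has dimension greater than one.

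The proof reduces to a question about Hecke operators. Let $T_p$ be the normalized Hecke operator at the prime $p$, acting on measures on $\Sh$, and put
\begin{equation}\label{eq:ER}
E_R=\frac1{\ell_R}\sum_{p\le R}\frac1p\,T_p,\qquad \ell_R=\sum_{p\le R}\frac1p .
\end{equation}
Call a point \emph{generic} if it lies in no proper special subspace, and a measure generic if it is carried by the generic points.

\begin{theorem}\label{thm:rigid}
If $\nu$ is a generic probability measure on $\Sh$ and $E_R\nu\to\nu$ weakly as $R\to\infty$, then $\nu$ is the invariant measure $m=m_W$.
\end{theorem}

For trivial $W$ this follows from the equidistribution of Hecke points \cite{COU,EO}, which is also the arithmetic input of \cite{LLN}. In the mixed case $T_p$ expands the fibres, and $L^2$ estimates say nothing about singular measures. On the circle, Laca and Schulz deal with such measures through Wiener's lemma. We use unipotent dynamics instead. Eskin and Oh \cite{EO}, developing an idea of Burger and Sarnak, realize a pure Hecke orbit as a slice of a closed orbit of a diagonal subgroup. We obtain such a realization in the mixed case after replacing $W$ by a group of polynomial maps into $W$. The theorem of Mozes and Shah \cite{MS}, which Chen \cite{Chen} applied to sequences of special subvarieties, then writes $\nu$ as a mixture of homogeneous measures. Maximizing the mean dimension of the mixture leaves a problem on a nilmanifold, which is settled by the work of Green and Tao on primes \cite{GT1,GT2}.

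The paper is organized as follows. Section~\ref{sec:system} defines the system. In Section~\ref{sec:conformal} we pass from KMS states to conformal measures and show that these produce asymptotically stationary measures. Section~\ref{sec:special} constructs the special conformal measures and reduces the classification to the generic case. Section~\ref{sec:hecke} contains three limit statements for Hecke operators, which are combined in Section~\ref{sec:unique} to prove Theorem~\ref{thm:rigid}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, except for part (c), which is in Section~\ref{sec:type}. In Section~\ref{sec:toeplitz} we return to the Toeplitz algebra.

\section{The system of $W\rtimes G$}\label{sec:system}

Let $G\subset\GL_n$ be a connected reductive $\Q$-group containing the scalars, let $G^1$ be its derived group, and let $\lambda$ be a $\Q$-character of $G$. For $b\in G(\Af)$ put $N(b)=|\lambda(b)|^{-1}$. Let
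\[
K_p=G(\Q_p)\cap\GL_n(\Z_p),\qquad S_p=G(\Q_p)\cap\Mat_n(\Z_p),
\]
and let $K=\prod_pK_p$ and $K_p^1=K_p\cap G^1(\Q_p)$. Normalize Haar measure by $\vol K_p=1$, and put
\[
D_p=\{b\in S_p:N(b)=p\},\qquad \zeta_p(\beta)=\int_{S_p}N(b)^{-\beta}\,db .
\]

\begin{definition}\label{def:adm}
Let $G$ act by automorphisms $w\mapsto b(w)$ on a unipotent $\Q$-group $W$. The pair $(G,W)$ is \emph{admissible with exponent $d\ge0$} if the following hold.
\begin{enumerate}
\item[(A1)] The kernel of $\lambda$ is $G^1$, the determinant is a positive power of $\lambda$, and $\lambda(K)=\Zh^\times$.
\item[(A2)] Either $G^1$ is trivial, or $d>0$ and $G^1$ is simply connected and almost $\Q$-simple, with no compact factors over $\R$.
\item[(A3)] We have $\zeta_p(d)=\infty$ for some $p$. For $\beta>d$ every $\zeta_p(\beta)$ is finite, and $\zeta_p(\beta)=1+O_\beta(p^{d-\beta})$. For almost all $p$, the set $D_p$ has the form $K_pbK_p^1$ and $\vol D_p\gg p^d$.
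\item[(A4)] The matrix coefficients of $G$ on $\fw=\Lie W$ are polynomials without constant term in the entries of $b\in G$.
\end{enumerate}
\end{definition}

By (A4) the scalars define a grading $\fw=\bigoplus_{k\ge1}\fw_k$, and the matrix coefficients on $\fw_k$ are homogeneous of degree $k$.

\begin{lemma}
Conditions \textup{(A1)--(A3)} hold in the following cases:
\begin{enumerate}
\item $G=\GL_n$, with $\lambda=\det$ and $d=n-1$;
\item $G$ is the group of symplectic similitudes of $\mathsf F^{2g}$ with rational multiplier $\lambda$, where $\mathsf F$ is totally real of degree $e$, the lattice is $\mathcal O_{\mathsf F}^{2g}$, and $d=eg(g+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (A3) needs comment. In case (1), $\zeta_p(\beta)=\prod_{j=0}^{n-1}(1-p^{j-\beta})^{-1}$ and $K_p\backslash D_p\cong\mathbb P^{n-1}(\mathbb F_p)$.

For (2), consider a local field with residue field of order $q$. The integral similitudes whose multiplier has valuation $k$ form double cosets indexed by integers $k\ge e_1\ge\dots\ge e_g\ge k/2$. By Macdonald's formula, the number of cosets in such a double coset is $q^{\sum_j(g+1-j)(2e_j-k)}$ times a factor between $1$ and $2^gg!$. Taking the product over the places above $p$ gives
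\[
p^{kd}\le\vol\{b\in S_p:N(b)=p^k\}\ll(k+1)^{eg}p^{kd}.
\]
For unramified $p$, the set $K_p\backslash D_p$ is the set of Lagrangians in $(\mathcal O_{\mathsf F}/p)^{2g}$, on which $K^1_p$ is transitive.
\end{proof}

Fix an admissible pair. Let $P(\A)^1$ be the kernel of the idelic norm of $\lambda$. Since $P(\A)=P(\A)^1\rtimes Z$, we have $\Sh=P(\Q)\backslash P(\A)^1$, and $m$ is the invariant probability measure on this quotient. The group $P(\Af)$ acts on $\Sh$ on the right and preserves $m$. In the second description, $b\in G(\Af)$ acts as multiplication by $bz$, where $z\in Z$ and $\lambda(z)=N(b)$. The projection onto the pure quotient $\Sh_1=G(\Q)\backslash G(\A)/Z$ is proper. Comparison of real components shows that
\begin{equation}\label{eq:stab}
\text{if $b\in G(\Af)$ fixes a point of $\Sh_1$, then $b$ is a positive rational scalar.}
\end{equation}

We now follow \cite{HP}, with $P$ in place of a reductive group. Let $M_p$ be the closure of $G(\Q_p)$ in $\Mat_n(\Q_p)$ and $M_p^0=M_p\cap\Mat_n(\Z_p)$. Let $M$ be the restricted product of the $M_p$ and $M^0=\prod_pM^0_p$. The group $G(\Af)$ acts on $Y=\Sh\times M$ by
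\[
b(x,r)=(xb^{-1},br).
\]
Put $Y^0=\Sh\times M^0$. By \eqref{eq:stab}, $K$ acts freely on $Y$. Hence the quotient $\cG$ of $\{(b,y):y,by\in Y^0\}$ by the action $(k,k')(b,y)=(kbk'^{-1},k'y)$ of $K\times K$ is an \'etale groupoid with unit space $K\backslash Y^0$. We define
\[
\cA=C_r^*(\cG),\qquad \sigma_t(f)(b,y)=N(b)^{it}f(b,y).
\]

By (A4), each $r\in M$ defines an endomorphism $u\mapsto r(u)$ of $W(\Af)$, jointly continuous in $r$ and $u$. For almost all $p$, the monoid $M_p^0$ preserves $W(\Z_p)$. The group $\Theta=W(\Af)\rtimes K$ acts on $Y$ on the right by
\begin{equation}\label{eq:sym}
(x,r)\cdot uk=(x\,r(u),\,rk).
\end{equation}
This action preserves $Y^0$ and commutes with $G(\Af)$, so $\Theta$ is a group of symmetries of $(\cA,\sigma)$.

For $\beta>d$ let $\tau_\beta$ be the restricted product of the measures $\zeta_p(\beta)^{-1}N(b)^{-\beta}db$ on $G(\Q_p)\subset M_p$. It satisfies $\tau_\beta(M^0)=1$ and $\tau_\beta(bB)=N(b)^{-\beta}\tau_\beta(B)$.

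\section{KMS states and conformal measures}\label{sec:conformal}

In order to compute types later, we carry along an auxiliary flow. Let $\theta$ be a continuous action of $\R$ on a compact metrizable space $\Xi$, and let $G(\Af)$ act on $\Omega=\Sh\times\Xi$ by
\[
b(x,\xi)=(xb^{-1},\theta_{\log N(b)}\xi).
\]
When $\Xi$ is a point, $\Omega\times M=Y$. The Hecke operator on measures on $\Omega$ is
\[
T_p\nu=\frac1{\vol D_p}\int_{D_p}b_*\nu\,db .
\]
Omitting finitely many primes from \eqref{eq:ER} does not affect limits, and we do so whenever convenient.

\begin{definition}
A Borel measure $\mu$ on $\Omega\times M$ is \emph{$\beta$-conformal} if $\mu(\Omega\times M^0)=1$ and $\mu(bB)=N(b)^{-\beta}\mu(B)$ for all $b\in G(\Af)$ and all Borel sets $B$.
\end{definition}

Such a measure is determined by its restriction to $\Omega\times M^0$. We regard this restriction as the law of a random pair $(\omega,r)$, and weak convergence of conformal measures refers to these laws.

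\begin{lemma}\label{lem:sing}
Let $\rho\in M_p$ be singular. Then there is a bounded sequence $b_j\in G(\Q_p)$ such that $\det b_j\to0$ and $b_j^{-1}\rho$ is bounded. The stabilizers in $G(\Q_p)$ of the singular elements fall into finitely many conjugacy classes, and $N$ is nontrivial on each of them.
\end{lemma}

\begin{proof}
By the Cartan decomposition, $G(\Q_p)=CAC$, where $C$ is compact and $A$ is a split torus, diagonal in a suitable basis. Hence $\rho=ctc'$ with $c,c'\in C$ and $t=\lim t_j$, $t_j\in A$. Take $b_j=ct_j$.

The stabilizer of $\rho$ is conjugate to that of $t$, which is the pointwise stabilizer of a coordinate subspace, namely the range of $t$. For large $k$ and still larger $j$, the element $t_jt_k^{-1}$ has unit entries on this subspace and a nonunit determinant. It differs from $\chi(p)$, for some cocharacter $\chi$ of $A$, by a diagonal matrix of units. Then $\chi(p)t=t$ and $N(\chi(p))\ne1$.
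\end{proof}

\begin{prop}\label{prop:local}
For all but finitely many $\beta\le d$ there is no $\beta$-conformal measure. If $\beta>d$ and $\mu$ is $\beta$-conformal, then $r$ has law $\tau_\beta$, and for each finite set $F$ of primes, $r_F=(r_p)_{p\in F}$ is independent of
\[
\omega_F:=r_F^{-1}\omega .
\]
\end{prop}

\begin{proof}
The formula $\mu_p(B)=\mu(\Omega\times B\times\prod_{q\ne p}M_q^0)$ defines a Radon measure on $M_p$ that $G(\Q_p)$ scales by $N^{-\beta}$. Its restriction to $G(\Q_p)$ is a multiple of $N(b)^{-\beta}db$.

Let $\beta\le d$ and fix $p$ with $\zeta_p(d)=\infty$. The multiple is then zero, so $\mu_p$ is carried by singular elements. Orbits are locally closed, so we may disintegrate $\mu_p$ over the orbit space. We obtain a singular orbit with a nonzero $\sigma$-finite measure scaled by $N^{-\beta}$. The restriction of $N^{-\beta}$ to the stabilizer is then prescribed by the modular function of the stabilizer. By Lemma~\ref{lem:sing} this leaves finitely many values of $\beta$.

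Let $\beta>d$. For each $k\ge0$,
\[
\sum_{b\in p^{-k}S_p/K_p}\mu_p(b\,p^{-k}M_p^0)
\]
is a constant multiple of $\zeta_p(\beta)$, hence finite. By the Borel--Cantelli lemma, almost every point lies, for each $k$, in only finitely many of the sets $b\,p^{-k}M_p^0$. By Lemma~\ref{lem:sing} no singular point has this property. So every $r_p$ is almost surely invertible.

In the coordinates $(\omega_F,r_F,(r_p)_{p\notin F})$, the group $\prod_{p\in F}G(\Q_p)$ acts on $r_F$ alone, by left translation. On the set where $r_p\in M_p^0$ for all $p\notin F$, the measure $\mu$ is therefore the product of $N(r_F)^{-\beta}dr_F$ and a measure in the other coordinates. This gives both remaining assertions.
\end{proof}

\begin{prop}\label{prop:kms}
Every \kms{} state of $\cA$ gives rise to a $\beta$-conformal measure on $Y$. For $\beta>d$ the formula $\psi_\mu(f)=\int_{Y^0}f(1,y)\,d\mu(y)$ defines an affine homeomorphism from the $\beta$-conformal measures on $Y$ onto the \kms{} states.
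\end{prop}

\begin{proof}
Since $G(\Af)$ is unimodular, a probability measure on $K\backslash Y^0$ is quasi-invariant with cocycle $N^{-\beta}$ exactly when its $K$-invariant lift satisfies the scaling condition whenever $B,bB\subset Y^0$. Such a lift extends uniquely to a conformal measure on $Y$, which is the union of the translates of $Y^0$ by rational scalars. For $\beta>d$, isotropy is almost everywhere trivial, by \eqref{eq:stab} and Proposition~\ref{prop:local}. The result is now Renault's correspondence, in the form of \cite[Corollary 1.2 and Theorem 1.3]{N3}.
\end{proof}

The divergence of the partition function enters through the next lemma. Its proof is a second moment argument of Tur\'an--Kubilius type.

\begin{lemma}\label{lem:stat}
Let $\beta\in(d,d+1]$, let $\mu$ be $\beta$-conformal, and let $\nu_F$ be the law of $\omega_F$. Then $E_R\nu_F\to\nu_F$ in total variation.
\end{lemma}

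\begin{proof}
For $p\notin F$ we have $\omega_F=r_p\,\omega_{F\cup\{p\}}$, and the two factors are independent. Since $D_pK_p=D_p$, it follows that
\[
\Law(\omega_F\mid r_p\in D_p)=T_p\Law(\omega_F\mid r_p\in K_p).
\]
The event $r_p\in K_p$ has probability $\zeta_p(\beta)^{-1}\to1$. Hence
\begin{equation}\label{eq:cond}
\|\Law(\omega_F\mid r_p\in D_p)-T_p\nu_F\|\to0\qquad(p\to\infty).
\end{equation}
The events $r_p\in D_p$ are independent, and by (A3) their probabilities satisfy $\pi_p\gg p^{d-\beta}\ge1/p$. So the random variable
\[
\phi_R=\frac1{\ell_R}\sum_{p\le R}\frac{1_{\{r_p\in D_p\}}}{p\,\pi_p}
\]
has mean $1$ and variance $O(1/\ell_R)$. The image of $\phi_R\,\mu$ under $\omega_F$ therefore tends to $\nu_F$ in norm. By \eqref{eq:cond} it differs from $E_R\nu_F$ by $o(1)$.
\end{proof}

\section{Special conformal measures}\label{sec:special}

In this section $\Xi$ is a point and $\beta>d$. The letters $V,V'$ denote $G$-stable $\Q$-subgroups of $W$. There are countably many of them, and each pair $(G,V)$ is admissible. For $s=V(\Af)u\in\Sigma$ define
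\[
\mu_{\beta,s}=(m_V\otimes\tau_\beta)\cdot u ,
\]
using the action \eqref{eq:sym}. Since $m_V$ is invariant under $V(\Af)\rtimes G(\Af)$, this measure is $\beta$-conformal and depends only on $s$. Its state is $\psi_{\beta,s}$.

Let $\Sh[V]=\Sh_V\,W(\Af)$. This is the set of points represented by $wg$, with $w\in W(\A)$ and $g\in G(\A)$, for which
\[
w_\infty\in W(\Q)V(\R).
\]
It is invariant under $P(\Af)$.

\begin{lemma}\label{lem:strata}
For each $x\in\Sh$ there is a smallest $V=V(x)$ with $x\in\Sh[V]$. If $x=x'v$ with $x'\in\Sh_V$ and $v\in W(\Af)$, then the coset $v(x)=V(\Af)v$ depends only on $x$. Both maps are Borel, and for $b\in G(\Af)$ we have $V(xb^{-1})=V(x)$ and $v(xb^{-1})=b(v(x))$.
\end{lemma}

\begin{proof}
Let $q,q'\in W(\Q)$. If $qV\cap q'V'$ is nonempty, it is a torsor over $\Q$ under the unipotent group $V\cap V'$, so it has a rational point. Hence $\Sh[V]\cap\Sh[V']=\Sh[V\cap V']$, which gives the first claim.

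Suppose $x'v=x''$ with $x',x''\in\Sh_V$. Then $\gamma h'v=h''z$ for some $h',h''\in(V\rtimes G)(\A)$, $\gamma\in P(\Q)$ and $z\in Z$. The real components show that $\gamma\in V\rtimes G$, and then $v\in V(\Af)$. This gives the second claim. The sets $\Sh[V]$ and the graphs of the coset maps on them are $\sigma$-compact, so the maps are Borel. Finally, $x'vb^{-1}=x'b^{-1}\,b(v)$.
\end{proof}

On the set where every $r_p$ is invertible we thus have a $G(\Af)$-invariant Borel map
\[
\mathbf s(x,r)=\Big(V(x),\ \big(r_p^{-1}(v(x)_p)\big)_p\Big),
\]
whose second component lies in $\prod_pV(\Q_p)\backslash W(\Q_p)$, with $V=V(x)$. We view $\Sigma$ as a subset of the target. The measure $m_V$ vanishes on $\Sh[V']$ for $V'\subsetneq V$, so
\begin{equation}\label{eq:s}
\mathbf s=s\qquad\mu_{\beta,s}\text{-almost everywhere.}
\end{equation}
A measure on $\Omega\times M$, or on $\Omega$, is called generic if its marginal on $\Sh$ is generic.

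\begin{prop}\label{prop:reduce}
Let $\mu$ be a $\beta$-conformal measure on $Y$ for which $\mathbf s$ is almost everywhere constant, as is the case if $\mu$ is extremal. Then the constant is a point $V(\Af)u$ of $\Sigma$, and $\mu\cdot u^{-1}$ is a generic $\beta$-conformal measure for the pair $(G,V)$.
\end{prop}

\begin{proof}
Let the constant be $(V,(V(\Q_p)u_p)_p)$. As $p\to\infty$, the events $r_p\in K_p$ and $v(x)_p\subset V(\Q_p)W(\Z_p)$ have probabilities tending to $1$. For large $p$ they therefore intersect, and we may choose $u_p\in W(\Z_p)$. So $u=(u_p)$ lies in $W(\Af)$, and $v(x)=V(\Af)r(u)$ almost surely. Hence $x\,r(u)^{-1}\in\Sh_V$. This point is generic in $\Sh_V$ because $V(x)=V$.
\end{proof}

\section{Asymptotic behaviour of Hecke operators}\label{sec:hecke}

We now work at a finite level $L=L_W\rtimes L_G$. Here $L_G$ is a principal congruence subgroup of $K$, and $L_W\subset W(\Af)$ is a $K$-stable compact open subgroup that is a product of local factors. Such groups form a basis at the identity of $P(\Af)$. For almost all $p$ the operator $T_p$ descends to $X=\Sh/L$, because $S_p$ preserves $W(\Z_p)$.

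Put $H=W\rtimes G^1$, $\Gamma=G^1(\Q)\cap L_G$, $\Lambda_W=W(\Q)\cap L_W$ and $\Lambda=\Lambda_W\rtimes\Gamma$. Let $I$ be the finite group $\Zh^\times/\lambda(L_G)$, and choose $k_i\in K$ with $\lambda(k_i)\in i$. The Hasse principle for $G^1$ gives $\lambda(G(\Q))\supset\Q_{>0}$. Together with strong approximation for $G^1$ and $W$ \cite{PR}, this shows that $(i,h)\mapsto hk_i$ identifies
\[
X=I\times\Lambda\backslash H(\R).
\]

Let $z_p\in Z$ satisfy $\lambda(z_p)=p$. For large $p$, $b\in D_p$ and $i\in I$, write $k_ib^{-1}\in a^{-1}k_jL_G$ with $a\in G(\Q)$ and $\lambda(a)=p$. Then $j=pi$. Put $\bar a=az_p^{-1}\in G^1(\R)$ and $\Gamma_a=\Gamma\cap a^{-1}\Gamma a$. Since $\Gamma$ is dense in $K_p^1$, condition (A3) shows that $\gamma\mapsto K_p\,b\,(k_i^{-1}\gamma k_i)_p$ is an equivariant surjection from $\Gamma_a\backslash\Gamma$ onto $K_p\backslash D_p$. Replacing $b$ by this representative replaces $a$ by $a\gamma$. Consequently $[\Gamma:\Gamma_a]\gg p^d$, and for $w\in W(\R)$ and $g\in G^1(\R)$,
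\begin{equation}\label{eq:hecke}
T_p\,\delta_{(i,\,\Lambda wg)}=\frac1{[\Gamma:\Gamma_a]}\sum_{\gamma\in\Gamma_a\backslash\Gamma}\delta_{(pi,\ \Lambda\,(a\gamma)(w)\,\bar a\gamma g)} .
\end{equation}

We recall two results. Call a probability measure on a quotient of a connected Lie group by a lattice \emph{unipotent} if it is invariant and ergodic under some one-parameter unipotent subgroup. By Ratner's theorem \cite{Ra}, such a measure $\eta$ is the invariant measure on a closed orbit of $J(\eta)$, the identity component of its stabilizer. Put $\dim\eta=\dim J(\eta)$.
\begin{enumerate}
\item[(MS)] If unipotent measures $\eta_j$ converge to a probability measure $\eta$, then $\eta$ is unipotent, and $\supp\eta_j\subset(\supp\eta)h_j$ for large $j$, with $h_j\to1$ \cite{MS}. In particular $\dim\eta_j\le\dim\eta$ for large $j$, and if equality holds then $\Lie J(\eta_j)\to\Lie J(\eta)$.
\item[(EO)] If $G^1\ne1$ and $a_j\in G^1(\R)$ commensurate $\Gamma$ with $|\Gamma\backslash\Gamma a_j\Gamma|\to\infty$, then for every $g$ the sets $\Gamma\backslash\Gamma a_j\Gamma g$ become equidistributed in $\Gamma\backslash G^1(\R)$ \cite{EO}.
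\end{enumerate}

\begin{prop}\label{prop:orbits}
Suppose $G^1\ne1$ and let $x\in X$. Every weak limit point of $T_p\delta_x$, as $p\to\infty$, is a probability measure invariant under a conjugate of $G^1(\R)$ in $H(\R)$.
\end{prop}

\begin{proof}
Right translation by $G^1(\R)$ commutes with $T_p$, so we may assume $x=(i,\Lambda w)$. We work along a sequence of primes for which $T_p\delta_x$ converges and $pi$ is constant.

Let $\mathcal O_k$ be the space of restrictions to $G^1$ of the homogeneous polynomials of degree $k$ on $\Mat_n$. Then $\bigoplus_k\fw_k\otimes\mathcal O_k$ is a finite-dimensional nilpotent Lie algebra of maps $G^1\to\fw$. Let $\wt W$ be the corresponding unipotent $\Q$-group of maps $G^1\to W$. The group $G\times G^1$ acts on it by
\[
((a,c)f)(t)=a\big(f(c^{-1}t)\big).
\]
By (A4), the map $f_w(t)=t(w)$ belongs to $\wt W(\R)$. It is fixed by $\Delta(c)=(c,c)$ for all $c\in G^1(\R)$.

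The group $\wt\Lambda=\{f\in\wt W(\R):f(\Gamma)\subset\Lambda_W\}$ is stable under $\Gamma\times\Gamma$. It is discrete because $\Gamma$ is Zariski dense in $G^1$. It is cocompact because $\Gamma$ consists of integral matrices, so that $\wt\Lambda$ contains the exponential of a lattice in $\Lie\wt W$. Let
\[
\wt X=\big(\wt\Lambda\rtimes(\Gamma\times\Gamma)\big)\backslash\big(\wt W\rtimes(G^1\times G^1)\big)(\R).
\]
With $a$ as in \eqref{eq:hecke}, consider the $\Delta$-orbit
\[
c\longmapsto\big((a,1)f_w;\ \bar ac,\ c\big)\in\wt X .
\]
For $\gamma\in\Gamma_a$, the lattice element $(a\gamma a^{-1},\gamma)$ fixes $(a,1)f_w$. So the orbit map factors through $\Gamma_a\backslash G^1(\R)$. Let $\wt\eta_p$ be the image of the invariant probability measure. It is unipotent by Moore's ergodicity theorem.

By (EO) and dominated convergence, the image of $\wt\eta_p$ in $(\Gamma\backslash G^1(\R))^2$ tends to the invariant measure. The projection of $\wt X$ to this space is proper. Hence a subsequence of $\wt\eta_p$ converges to a probability measure $\wt\eta$, which is unipotent by (MS). Its support is an orbit of $J(\wt\eta)$ and maps onto $(\Gamma\backslash G^1(\R))^2$. So $J(\wt\eta)$ maps onto the connected group $G^1(\R)^2$. Therefore the group $J_1$ of elements of $J(\wt\eta)$ with trivial last coordinate maps onto $G^1(\R)\times1$.

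Let $\wt X_1=(\wt\Lambda\rtimes\Gamma)\backslash(\wt W\rtimes G^1)(\R)$ be the fibre of $\wt X$ over the identity coset in the last coordinate. In the chart $(y,c)\mapsto y\Delta(c)$, with $y\in\wt X_1$ and $c$ near $1$, any $\Delta$-invariant probability measure is the product of Haar measure and a probability measure on $\wt X_1$, its \emph{slice}. Thus the slices of $\wt\eta_p$ converge to the slice of $\wt\eta$. For $h\in J_1$ the latter is invariant under $\Delta(c)h\Delta(c)^{-1}$ for almost all $c$ near $1$, and so under $h$.

The slice of $\wt\eta_p$ is the average of the point masses at $((a,\gamma^{-1})f_w;\ \bar a\gamma)$, for $\gamma\in\Gamma_a\backslash\Gamma$. The homomorphism $(f;g)\mapsto f(1)g$ induces a continuous map $\wt X_1\to\Lambda\backslash H(\R)$. Since $((a,\gamma^{-1})f_w)(1)=(a\gamma)(w)$, it sends this slice to \eqref{eq:hecke}. Hence $\lim T_p\delta_x$ is a probability measure whose stabilizer maps onto $G^1(\R)$. By the Levi--Malcev theorem, the stabilizer contains a conjugate of $G^1(\R)$.
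\end{proof}

Still assuming $G^1\ne1$, let $\HH$ be the set of unipotent measures on components of $X$ whose image in $\Sh_1/L_G$ is $G^1(\R)$-invariant. For $\eta\in\HH$ the group $J(\eta)$ maps onto $G^1(\R)$. The family $\HH$ is tight. By (MS) it is compact, and $\dim$ is upper semicontinuous on it. Call $\eta\in\HH$ \emph{graded} if $Z$ normalizes $J(\eta)$, and let
\[
\HH_k=\{\eta\in\HH:\ \dim\eta>k,\text{ or }\dim\eta=k\text{ and $\eta$ is graded}\}.
\]
This set is also compact, by (MS).

\begin{lemma}\label{lem:growth}
Let $\eta\in\HH$ have dimension $k$. For large $p$, the measure $T_p\eta$ is a finite convex combination of elements of $\HH$. As $p\to\infty$, all limit points of these elements lie in $\HH_k$.
\end{lemma}

\begin{proof}
For a sufficiently small open subgroup $L'\subset L$, each of the finitely many representatives $b$ of $K_p\backslash D_p$ defines a finite covering $\Sh/L'\to X$, $x\mapsto xb^{-1}$. This covering intertwines right translation by $h\in H(\R)$ with right translation by $z_phz_p^{-1}$. The measure $T_p\eta$ is the average of the images of the normalized lift of $\eta$ to $\Sh/L'$. It is therefore a finite convex combination of measures $\eta'\in\HH$ with $J(\eta')=z_pJ(\eta)z_p^{-1}$.

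By (MS), a limit point of such measures has dimension at least $k$. If the dimension is $k$, its Lie algebra is $\lim_p\operatorname{Ad}(z_p)\Lie J(\eta)$. This is the limit at infinity of an orbit of $Z$ in a Grassmannian, so it is fixed by $Z$.
\end{proof}

We now allow $G^1=1$ again. Let $H_0$ be the smallest normal $\Q$-subgroup of $P$ containing $G^1$, and let $\overline W=H/H_0$. This is a quotient of $W$ on which $G$ acts through $\lambda$; write $\alpha_t$ for the resulting action of $t\in\Gm$. The $H_0(\R)$-orbits in $X$ are the fibres of
\[
X\longrightarrow\overline X=I\times\overline\Lambda\backslash\overline W(\R),
\]
where $\overline\Lambda$ is the image of $\Lambda$. By \eqref{eq:hecke}, $T_p$ induces the map $(i,\bar w)\mapsto(pi,\alpha_p\bar w)$ on $\overline X$.

\begin{lemma}\label{lem:nil}
If $(i,\Lambda wg)$ is generic, then the sequence $(pi,\alpha_p\bar w)$, indexed by the primes, is equidistributed in $\overline X$.
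\end{lemma}

\begin{proof}
The sequence $j\mapsto\alpha_j\bar w$ is polynomial. Let $\chi$ be a nonzero $\Q$-homomorphism $\overline W\to\Ga$, with homogeneous components $\chi_k$. Then $\chi(\alpha_j\bar w)=\sum_{k\ge1}j^k\chi_k(\bar w)$. If $\chi_k\ne0$, its kernel pulls back to a proper $G$-stable subgroup of $W$, so $\chi_k(\bar w)$ is irrational by genericity. By Weyl's theorem the sequence is equidistributed, along every arithmetic progression, in the maximal torus quotient of $\overline\Lambda\backslash\overline W(\R)$. By Leibman's criterion \cite{Le}, the same holds in the nilmanifold itself.

A polynomial nilsequence that has mean zero along every arithmetic progression has mean zero along the primes. This is a consequence of the theorem of Green and Tao \cite[Proposition 10.2]{GT1}, \cite{GT2}; see \cite[Section 3]{Ei} for the deduction. Apply it to $\phi(\alpha_j\bar w)$ times the indicator of a residue class, where $\phi$ is continuous with integral zero. Together with the equidistribution of the primes in reduced residue classes, this proves the lemma.
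\end{proof}

\section{Uniqueness of the generic conformal measure}\label{sec:unique}

\begin{lemma}\label{lem:graded}
Suppose $G^1\neq1$ and let $\eta\in\HH$ be graded. If $\supp\eta$ contains a generic point, then $\eta$ is $H_0(\R)$-invariant.
\end{lemma}

\begin{proof}
Let $J=J(\eta)$. Its Lie algebra is graded and maps onto $\Lie G^1$, which is the part of $\Lie H$ of weight zero. So $J=W_1\rtimes G^1(\R)$ for a connected subgroup $W_1\subset W(\R)$, and $G$ normalizes $J$. The support of $\eta$ is $\Lambda wJ$ for some $w\in W(\R)$.

The real algebraic group $wJw^{-1}$ is generated by unipotent elements and meets $\Lambda$ in a lattice. By the Borel density theorem \cite[Section 4.7]{Mo} it is the group of real points of a $\Q$-group $\mathbf J$. The normalizer of $\mathbf J$ in $P$ is a $\Q$-group containing $wGw^{-1}$, so it maps onto $G$. By the existence and conjugacy of Levi subgroups over $\Q$, it equals $q(V\rtimes G)q^{-1}$ for some $q\in W(\Q)$ and some $G$-stable $V$. By their conjugacy over $\R$, there is $v\in V(\R)$ such that $v^{-1}q^{-1}w$ normalizes $G$. An element of $W$ that normalizes $G$ centralizes it, and so is trivial by (A4). Hence $w=qv$ and
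\[
wJ=\mathbf J(\R)\,w\subset q\,V(\R)\,G(\R).
\]
Since $\supp\eta$ contains a generic point, $V=W$. Thus $\mathbf J$ is normal in $P$. It contains a conjugate of $G^1$, hence contains $H_0$, and $J=\mathbf J(\R)$.
\end{proof}

The next statement, applied at every level $L$ with $\Xi$ a point, proves Theorem~\ref{thm:rigid}. We keep the letter $m$ for the invariant measure on $X$.

\begin{theorem}\label{thm:rigid2}
Let $\nu$ be a generic probability measure on $X\times\Xi$ such that $E_R\nu\to\nu$ weakly. Then $\nu=m\otimes\kappa$ for a $\theta$-invariant probability measure $\kappa$.
\end{theorem}

\begin{proof}
We first show that $\nu$ is $H_0(\R)$-invariant. For this we may assume $G^1\ne1$. Measure distances with the norm $\sum_j2^{-j}|\nu(\phi_j)|$, where $(\phi_j)$ is dense in the unit ball of $C_0(X\times\Xi)$. For a compact set $C\subset\HH$, let $[C]$ be the compact convex set of barycentres
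\[
\int\eta\otimes\delta_\xi\,d\varpi(\eta,\xi)
\]
of probability measures $\varpi$ on $C\times\Xi$. The function $\dist(\cdot,[C])$ is continuous and convex.

If a probability measure on $X$ is invariant under a conjugate of $G^1(\R)$, then by Moore's theorem its ergodic components lie in $\HH$. So Proposition~\ref{prop:orbits} gives $\dist(T_p\delta_\omega,[\HH])\to0$ for each $\omega\in X\times\Xi$. By convexity and dominated convergence, $\dist(E_R\nu,[\HH])\to0$. Hence $\nu\in[\HH]$.

The measures $\varpi$ with barycentre $\nu$ form a nonempty compact set. By upper semicontinuity, one of them maximizes $\int\dim\eta\,d\varpi$. Splitting it by dimension, write $\nu=\sum_kc_k\nu_k$, where $c_k>0$ and $\nu_k$ is a barycentre of measures of dimension $k$. The maximum is $\sum_kc_kk$. By Lemma~\ref{lem:growth} and dominated convergence, $\dist(E_R\nu_k,[\HH_k])\to0$. Passing to a subsequence in $R$ and using $E_R\nu\to\nu$, we get
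\[
\nu=\sum_kc_k\nu_k',\qquad\nu_k'\in[\HH_k].
\]
This representation has mean dimension at least $\sum_kc_kk$. By maximality, the measure on $\HH_k\times\Xi$ representing $\nu'_k$ is carried by measures of dimension exactly $k$, and these are graded. So $\nu$ is a barycentre of graded measures. Almost all of them are generic, because $\nu$ is. By Lemma~\ref{lem:graded}, $\nu$ is $H_0(\R)$-invariant.

It follows that $\nu$ is determined by its image $\bar\nu$ on $\overline X\times\Xi$. Let $\phi\in C(\overline X)$ have integral zero, let $\phi'\in C(\Xi)$, and let $(i,\bar w)$ be the image of a generic point. By Lemma~\ref{lem:nil} and the prime number theorem, for each $\varepsilon>0$ the average of $\phi(pi,\alpha_p\bar w)$ over the primes in $(t,(1+\varepsilon)t]$ tends to zero as $t\to\infty$. On such an interval, $t/p$ and $\phi'(\theta_{\log p}\xi)$ oscillate by an amount that tends to zero with $\varepsilon$, uniformly in $t$. Therefore
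\[
\frac1{\ell_R}\sum_{p\le R}\frac1p\,\phi(pi,\alpha_p\bar w)\,\phi'(\theta_{\log p}\xi)\longrightarrow0 .
\]
Integrating against $\nu$ gives $\bar\nu(\phi\otimes\phi')=0$. Hence $\nu=m\otimes\kappa$ for some $\kappa$. By the prime number theorem again,
\[
\kappa=\lim_R\frac1{\ell_R}\sum_{p\le R}\frac1p\,(\theta_{\log p})_*\kappa=\lim_R\frac1{\log\log R}\int_1^{\log R}(\theta_t)_*\kappa\,\frac{dt}t ,
\]
and the last limit is $\theta$-invariant.
\end{proof}

\begin{theorem}\label{thm:unique}
For $\beta\in(d,d+1]$, every generic $\beta$-conformal measure on $\Omega\times M$ equals $m\otimes\kappa\otimes\tau_\beta$ for a $\theta$-invariant probability measure $\kappa$ on $\Xi$.
\end{theorem}

\begin{proof}
The measures $\nu_F$ are generic, since the generic set is $G(\Af)$-invariant. By Lemma~\ref{lem:stat} and Theorem~\ref{thm:rigid2}, applied at every level, $\nu_F=m\otimes\kappa_F$ with $\kappa_F$ invariant. This measure is $G(\Af)$-invariant. Since $\omega=r_F\omega_F$ with independent factors, $\omega$ has law $m\otimes\kappa_F$ and is independent of $r_F$. So $\kappa_F$ does not depend on $F$, and $\omega$ is independent of $r$.
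\end{proof}

\section{KMS states at supercritical temperature}\label{sec:main}

In this section $\Xi$ is a point.

\begin{prop}\label{prop:extreme}
For $\beta\in(d,d+1]$, the $\beta$-conformal measures on $Y$ form a compact convex set whose extreme points are exactly the measures $\mu_{\beta,s}$, $s\in\Sigma$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:unique} for trivial $W$, every conformal measure projects to $m_1\otimes\tau_\beta$. So the set is tight, and it is closed because $Y^0$ is open and closed in $Y$.

By Proposition~\ref{prop:reduce} and Theorem~\ref{thm:unique} for $(G,V)$, a conformal measure for which $\mathbf s$ is constant equals $\mu_{\beta,s}$, where $s$ is the constant. This applies to every extremal measure. By \eqref{eq:s} it also applies to every conformal measure that is absolutely continuous with respect to $\mu_{\beta,s}$. So $\mu_{\beta,s}$ is extremal.
\end{proof}

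\begin{prop}\label{prop:compact}
Every sequence in $\Sigma$ has a subsequence $(s_j)$ for which there is $s\in\Sigma$ with $\mu_{\beta,s_j}\to\mu_{\beta,s}$ for all $\beta\in(d,d+1]$.
\end{prop}

\begin{proof}
We use induction on $\dim W$. Write $s_j=V_j(\Af)u_j$. Suppose first that, for some $V\ne W$ and infinitely many $j$, we have $V_j\subset V$ and $u_j=v_jc_j$, with $v_j\in V(\Af)$ and $c_j$ in a fixed compact set. We may assume that $c_j$ converges. The claim then follows from the induction hypothesis for $(G,V)$ and the continuity of \eqref{eq:sym}.

Suppose there is no such $V$. We show that every limit point $\mu$ of $\mu_{\beta,s_j}$ is generic, so that the sequence converges to $m\otimes\tau_\beta$. It suffices to show that $\mu$ gives no mass to $\Sh[V]$ when $V$ is a maximal proper $G$-stable subgroup. Such a $V$ contains $[W,W]$. The quotient map from $W$ to $W/V$ sends special conformal measures to special conformal measures. So we may assume that $V=0$ and that $W$ is an irreducible representation, on which a scalar $t$ acts as $t^k$ with $k\ge1$. Pass to a subsequence converging to $\mu$. If $V_j=W$ infinitely often, there is nothing to prove. Otherwise $V_j=0$ for large $j$, and $u_j\to\infty$ in $W(\Af)$.

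Let $g\in G(\R)\times K$ be a random element, independent of $r$, that represents an $m_1$-distributed point. Under $\mu_{\beta,s_j}$, the point $x$ is represented by $y_jg$, where $y_j=(g_fr)(u_j)\in W(\Af)$. We must show that no limit of the laws of $y_j$ in $W(\Q)\backslash W(\A)$ charges the image of $W(\Af)$.

The largest prime power in the denominator of $u_j$ tends to infinity. After passing to a subsequence, its prime $p_j$ is constant or tends to infinity. In the first case $r_{p_j}$ is invertible with a fixed law. In the second it lies in $K_{p_j}$ with probability tending to $1$. In both cases $y_j\to\infty$ in probability. Moreover, the law of $y_j$ is unchanged when $y_j$ is multiplied by $t^k$, where $t\in\Zh^\times$ is an independent uniform scalar.

As $c\to\infty$ in $\Af$, the law of $t^kc$ tends to Haar measure on $\Q\backslash\A$. Indeed, each nontrivial Fourier coefficient is a product of local integrals of modulus at most $1$. The integral at a prime with denominator $p^e$ is $O_k(p^{-1/2})$ for $e=1$, by the bound for Gauss sums. It vanishes for $e\ge2$ if $p\nmid 2k$, and for large $e$ in any case.

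Partition the probability space according to a coordinate of $y_j$ with largest denominator. We see that each limit law is a finite sum of measures, each of which has a coordinate marginal proportional to Haar measure on $\Q\backslash\A$. The image of $\Af$ is Haar null, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for \textup{(c)}]
Let $\beta\in(d,d+1]$. By Propositions~\ref{prop:kms} and~\ref{prop:extreme}, the extremal states are the $\psi_{\beta,s}$. They are distinct by \eqref{eq:s}. By Proposition~\ref{prop:compact} they form a compact set, whose topology does not depend on $\beta$. By the Krein--Milman theorem, every conformal measure is $\int\mu_{\beta,s}\,d\varpi(s)$ for a probability measure $\varpi$ on $\Sigma$. This measure is the law of $\mathbf s$, so it is unique. This proves (a) and (b).

Let $\beta>d+1$. Then $\zeta_G(\beta)=\prod_p\zeta_p(\beta)$ is finite, so $r\in G(\Af)$ almost surely by the Borel--Cantelli lemma. In the coordinates $(xr,r)$ the group $G(\Af)$ acts on $r$ alone. So the conformal measures are exactly the products of a probability measure on $\Sh$ with $\zeta_G(\beta)^{-1}N(r)^{-\beta}dr$. An extremal one is carried by a single infinite orbit of $\cG$ with trivial isotropy, so its state has type $\mathrm I_\infty$.

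The assertion for $\beta\le d$ follows from Propositions~\ref{prop:local} and~\ref{prop:kms}.
\end{proof}

\section{Symmetry and type}\label{sec:type}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
The von Neumann algebra of $\psi_{\beta,s}$ is that of the measured orbit equivalence relation of $\cG$ \cite{FM}. After applying the symmetry $u^{-1}$ and replacing $W$ by $V$, we may assume that the measure is $m\otimes\tau_\beta$.

The relation is the increasing union, over finite sets $F$, of the relations defined by the groups $K\prod_{p\in F}G(\Q_p)$. Each of these is smooth on a conull set, because the orbit of $(xr_F,(r_p)_{p\notin F})$ under the compact group $\prod_{p\notin F}K_p$ is a complete invariant. So the algebra is injective.

It is a factor of type $\mathrm{III}_1$ if the Maharam extension is ergodic. Let $f$ be a bounded Borel function on $Y\times\R$ with $f(by,t+\log N(b))=f(y,t)$ for all $b\in G(\Af)$. We must show that $f$ is essentially constant. After convolving in $t$ with an approximate identity, we may assume that the functions $f(y,\cdot)$ are bounded by $C$ and $C$-Lipschitz.

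Let $\Xi$ be the space of all such functions on $\R$, with the topology of locally uniform convergence and the flow $(\theta_{t'}\xi)(t)=\xi(t-t')$. It is compact and metrizable, and the map $y\mapsto f(y,\cdot)$ is equivariant. The lift of $m\otimes\tau_\beta$ to its graph is therefore a generic $\beta$-conformal measure on $\Omega\times M$. By Theorem~\ref{thm:unique} it is $m\otimes\kappa\otimes\tau_\beta$ with $\kappa$ invariant. A product measure can be carried by a graph only if $\kappa$ is a point mass. The point is fixed by $\theta$, so it is a constant function. Hence $f$ is essentially constant.
\end{proof}

The action of the symmetries can be read from \eqref{eq:sym}. For $\beta>d+1$, the group $\Theta$ acts on the extremal states through its right action on $\Sh$, which is free. For $\beta\in(d,d+1]$, the element $u'k$ sends $V(\Af)u$ to $V(\Af)\,k^{-1}(uu')$. So
\[
\Sigma=\bigsqcup_V\ (V(\Af)\rtimes K)\backslash\Theta ,
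\]
and the only extremal state with full symmetry is the one with $V=W$.

\begin{cor}\label{cor:level}
Let $L\subset\Theta$ be a compact subgroup and let $\beta\in(d,d+1]$. The \kms{} states of the fixed point algebra $\cA^L$ form a Bauer simplex with extreme boundary $\Sigma/L$. Every extremal state has type $\mathrm{III}_1$.
\end{cor}

\begin{proof}
Averaging $C_c(\cG)$ over $L$ identifies $\cA^L$ with the reduced C*-algebra of the groupoid built from $Y/L$ in place of $Y$. The map $Y\to\Sh_1$ factors through $Y/L$. So by \eqref{eq:stab}, $K$ acts freely on $Y/L$, and isotropy is trivial where all $r_p$ are invertible. As in Proposition~\ref{prop:kms}, the \kms{} states of $\cA^L$ correspond to the conformal measures on $Y/L$. These are the images of the $L$-invariant conformal measures on $Y$, which correspond to the $L$-invariant probability measures on $\Sigma$. An extremal measure on $Y/L$ is the image of some $\mu_{\beta,s}$, and ergodicity of the Maharam extension passes to this quotient.
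\end{proof}

\section{The Toeplitz system and the universal elliptic curve}\label{sec:toeplitz}

\begin{prop}
Let $G=\GL_1$ act on $W=\Ga$ by multiplication, and let $L=\Zh\rtimes\Zh^\times$. Then $(\cA^L,\sigma)$ is isomorphic to $\toep$ with its natural dynamics.
\end{prop}

\begin{proof}
Here $K\backslash Y^0=(\A/\Q)\times\Zh$, and $\cG$ is the groupoid of the partial action of $\Q_{>0}$ by multiplication in both coordinates $(y,r)$. The quotient by $L$ consists of the pairs formed by a closed ideal $r\Zh$ and a class in $\A/(\Q+r\Zh)$. Let $\mathbf e$ be the standard character of $\A/(\Q+\Zh)=\R/\Z$. For $a\in\N^\times$ consider the map
\[
(y,r)\longmapsto\big(\mathbf e(y/c),\,c\big),\qquad c=\gcd(a,r),
\]
onto $\mathbb T\times\{c:c\mid a\}$. Since $r\Zh=\bigcap_{c\mid r}c\Zh$, these maps identify the quotient with the projective limit of \cite[Section 3]{LS}. That limit is shown there to be the spectrum of the diagonal $\mathfrak D$ of $\toep$. The generator $V_cU^jV_c^*$ of $\mathfrak D$ becomes the function $1_{\{c\mid r\}}\,\mathbf e(jy/c)$, so the identification respects the actions of $\N^\times$. The result follows from the decomposition $\toep\cong\N^\times\ltimes\mathfrak D$ of \cite[Section 2]{LS}.
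\end{proof}

In this case $\Sigma/L$ consists of the point $V=W$ and the classes of $u=1/n$ for $n\ge1$. In the state of $1/n$, the unitary $U$ is distributed as $\mathbf e(r/n)$. This is uniform on the roots of unity of each order $c\mid n$, and gives them total mass $(n/c)^{-\beta}\prod_{p\mid c}(1-p^{-\beta})$. It is therefore the measure $\nu_{\beta,n}$ of \cite{LS}. So Corollary~\ref{cor:level} recovers the classification of Laca and Schulz for $0<\beta\le1$, and shows that their state $\psi_{\beta,\infty}$ has type $\mathrm{III}_1$.

Finally, let $G=\GSp_{2g}$ act on $W=\Ga^{2g}$ in the standard way, and let $L=\Zh^{2g}\rtimes K$. Then $\Sh/L$ is a frame bundle over the universal principally polarized abelian variety. The representation $W$ is irreducible, and $K$ is transitive on the points of each given order in $(\Q/\Z)^{2g}$. Hence, for
\[
\frac{g(g+1)}2<\beta\le\frac{g(g+1)}2+1,
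\]
the algebra $\cA^L$ has one extremal \kms{} state for the locus of torsion points of each exact order $n$, one for the whole family, and no others. For $g=1$ these loci are the modular curves $Y_1(n)$.

\end{document}
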